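\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Comb}{\mathrm{Comb}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
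\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{cons}[theorem]{Construction}
\newtheorem*{convention*}{Conventions}

\begin{document}

\title{Unbounded descent in the $\arc$-topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the boundedness hypothesis from the Bhatt--Mathew criterion for $\arc$-descent. Over any base ring, a finitary $v$-sheaf with values in any compactly generated $\infty$-category is an $\arc$-sheaf if and only if it satisfies excision for absolutely integrally closed valuation rings. It then satisfies $\arc$-hyperdescent as well. Commutation with filtered colimits is needed only for combs, the rings whose connected components are such valuation rings.

The geometric input is that combs generate the $\infty$-topos of $v$-sheaves under colimits, before hypercompletion. We also characterize $\arc$-sheaves among all $v$-sheaves, with no finiteness hypothesis, by one family of Mayer--Vietoris squares.
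\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map of quasi-compact and quasi-separated (qcqs) schemes is a \emph{$v$-cover} if every valuation of the target lifts to the source after an extension of valuation rings. It is an \emph{$\arc$-cover} if this holds for valuations of rank $\leq 1$. The main theorem of Bhatt and Mathew \cite{BM} identifies the gap between $v$-descent and $\arc$-descent with excision, for invariants which are homotopically bounded. We show that the bound is unnecessary, and that the conclusion can be strengthened to hyperdescent.

\subsection{The criterion for $\arc$-descent}

Fix a ring $R$, and let $\Sch_R$ be the category of qcqs $R$-schemes. A valuation ring is \emph{absolutely integrally closed} (aic) if its fraction field is algebraically closed.

\begin{definition}
Let $\sF\colon \Sch_R^{op}\to\sC$ be a functor.
\begin{enumerate}
\item $\sF$ is \emph{finitary} if it turns cofiltered limits along affine maps into colimits.
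\item $\sF$ satisfies \emph{excision} if $\sF(A)\simeq \sF(B)\times_{\sF(B/J)}\sF(A/I)$ whenever $A\to B$ maps an ideal $I$ bijectively onto an ideal $J$.
\item $\sF$ satisfies \emph{aic-$v$-excision} if $\sF(V)\simeq \sF(V_\p)\times_{\sF(\kappa(\p))}\sF(V/\p)$ for every aic valuation ring $V$ over $R$ and every prime $\p\subset V$.
\end{enumerate}
\end{definition}

By \cite[Theorem 4.1]{BM}, $\arc$-descent, excision and aic-$v$-excision are equivalent for a finitary $v$-sheaf, provided that $\sC$ is compactly generated by \emph{cotruncated} objects. This allows $\D(\mathbb{Z})^{\geq 0}$, but not $\D(\mathbb{Z})$, spaces, spectra or $\mathrm{Cat}_\infty$. The hypothesis makes totalizations commute with filtered colimits, and the proof relies on this throughout.

The closest later result that we know is due to Elmanto, Hoyois, Iwasa and Kelly \cite[Theorem A]{EHIK}. For finitary cdh sheaves with unbounded values, over a base of finite valuative dimension, they deduce excision from excision for henselian valuation rings. Their passage from excision to descent still assumes cotruncated generators. Likewise, Khan's recent application of the criterion to rational motivic cohomology goes through a coconnectivity bound \cite{Khan}.

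Our result has no boundedness or dimension hypothesis, and it also weakens finitariness.

\begin{definition}[Combs]
A ring $B$ is a \emph{comb} if every connected component of $\spec(B)$ is the spectrum of an aic valuation ring. We also call $\spec(B)$ a comb. A functor on $\Sch_R^{op}$ is \emph{locally finitary} if it preserves filtered colimits of combs.
\end{definition}

The word ``comb'' is taken from \cite{GIZ}. The second notion is modeled on the finitary sheaves of Scholze \cite{Sch} on Banach rings. Finitary functors are locally finitary, but the converse fails even for $\arc$-sheaves (Example~\ref{ex:h}).

\begin{theorem}[Unbounded criterion for $\arc$-descent, \S\ref{ss:proof}]\label{main}
Let $R$ be any ring, let $\sC$ be any compactly generated $\infty$-category, and let $\sF\colon\Sch_R^{op}\to\sC$ be a locally finitary $v$-sheaf. Then $\sF$ is a $v$-hypersheaf, and the following are equivalent:
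\begin{enumerate}
\item $\sF$ is an $\arc$-hypersheaf.
\item $\sF$ is an $\arc$-sheaf.
\item $\sF$ satisfies excision.
\item $\sF$ satisfies aic-$v$-excision.
\end{enumerate}
The equivalence of (2) and (3) holds for every $\sC$ with small limits and left exact filtered colimits.
\end{theorem}

The last assertion applies, for instance, to all presentable stable $\infty$-categories and all $\infty$-topoi.

\subsection{Results on arbitrary $v$-sheaves}

The proof rests on two theorems with no finiteness hypotheses. Every qcqs scheme has a $v$-hypercover by combs \cite[\S3.4]{BM}, so a $v$-\emph{hypersheaf} is determined by its values on combs. This argument does not apply to sheaves, because the \v{C}ech nerve of a cover by a comb rarely consists of combs. The conclusion is nevertheless true.

\begin{theorem}[Generation by combs, \S\ref{ss:gen}]\label{gen}
Combs generate the $\infty$-topos of $v$-sheaves on $\Sch_R$ under colimits. In particular, a map of $v$-sheaves with values in an $\infty$-category with small limits is an equivalence as soon as it is one on combs.
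\end{theorem}

To prove this, we present an affine scheme as the colimit of a simplicial diagram of Riemann--Zariski spaces, indexed by flags of primes. Riemann--Zariski spaces were used earlier to study cdh sheaves in \cite{HK,EHIK}.

Next, let $X$ be the spectrum of a product of aic valuation rings. Cutting the factors at more and more primes produces, in the limit, an $\arc$-cover $X'\to X$. It refines every other $\arc$-cover $v$-locally, and its fibers have at most two points. It thus resembles the cover of an interval by the Cantor set. Descent along it is expressed by a single square, the \emph{cut square} of Construction~\ref{cut}.

\begin{theorem}[$\arc$-descent via cut squares, \S\ref{ss:crit}]\label{cutcrit}
Let $\sC$ have small limits. A $v$-sheaf $\sF\colon\Sch_R^{op}\to\sC$ is an $\arc$-sheaf if and only if it sends every base change of a cut square to a comb to a cartesian square.
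\end{theorem}

This condition involves only finite limits, so it passes through filtered colimits. That is how boundedness is avoided.

\subsection{Consequences and limitations}

We obtain a classification: locally finitary $\arc$-sheaves are the same as functors on combs which preserve finite products and filtered colimits and satisfy aic-$v$-excision (Corollary~\ref{classarc}). No descent condition appears in this description. For example, algebraic $K$-theory on combs extends to an $\arc$-hypersheaf. For finitary functors to spectra, we also replace $v$-descent by conditions on finitely presented schemes (Corollary~\ref{vanishing}).

The remaining hypotheses of Theorem~\ref{main} cannot be omitted. In \S\ref{ss:examples} we show that the theorem fails without local finitariness, that descent for finitely presented $v$-covers does not suffice, and that (4) need not imply (3) without compact generation.

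\begin{convention*}
We write $\sS$ for the $\infty$-category of spaces and $\sF(A)$ for $\sF(\spec A)$. A \emph{sheaf} turns finite disjoint unions into products and satisfies \v{C}ech descent. It is a \emph{hypersheaf} if every $\Hom_\sC(c,\sF)$ is hypercomplete. When an $\infty$-topos is needed, we restrict to schemes of size less than a large uncountable strong limit cardinal, as in \cite[\S4.3]{BM}. All our constructions respect such a bound, which can be taken arbitrarily large.

Hypercovers are semisimplicial: an augmented semisimplicial scheme $X_\bullet\to X=X_{-1}$ is a hypercover if each map $X_n\to M_n$ to the matching object is a cover. Hypersheaves satisfy descent for these \cite[\S A.5]{SAG}. We write $\Tot$ and $\Tot_n$ for the totalization and the partial totalizations.

If an affine scheme maps continuously to a profinite set, the fiber over a point means the limit of the preimages of its clopen neighborhoods. This applies in particular to connected components. Equivalences of sheaves of spaces on a profinite set are detected on stalks (see the proof of \cite[Lemma 3.14]{BM}). We use freely that every qcqs scheme has a $v$-cover by the spectrum of a product of aic valuation rings \cite[Proposition 3.30]{BM}.
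\end{convention*}

\section{Resolving schemes by combs}

After some preliminaries in \S\ref{ss:combs}, we show in \S\ref{ss:places} that an affine scheme is, $v$-locally, the classifying space of its poset of places. In \S\ref{ss:gen} we resolve the nerve of this poset by combs.

\subsection{Properties of combs}\label{ss:combs}

Recall that a nonzero reduced quotient of a localization of an aic valuation ring is again an aic valuation ring.

\begin{lemma}\label{combs}
\begin{enumerate}
\item Products and filtered colimits of combs are combs.
\item A finitely presented $v$-cover of a comb has a section.
\item Let $V\to W$ be a map of aic valuation rings and let $\p\subset V$ be prime. Then $\p W$ is prime or the unit ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness of $\pi_0(\spec B)$, a ring $B$ is a comb exactly when the following hold:
\begin{itemize}
\item every nonconstant monic polynomial has a root;
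\item if $ab=0$, then $ea=(1-e)b=0$ for some idempotent $e$;
\item for all $a,b$, there are $c$ and an idempotent $e$ with $e(a-bc)=(1-e)(b-ac)=0$.
\end{itemize}
These conditions pass to products and filtered colimits, which gives (1).

For (2), a section over a component spreads to a clopen neighborhood, so we may assume that the base is an aic valuation ring. The cover is refined by an open cover of a proper surjection \cite[Theorem 3.12]{Rydh}. The proper surjection splits at the generic point, hence everywhere by the valuative criterion. This section lifts to the open cover since the base is local. Part (3) is \cite[Lemma 4.3]{BM}.
\end{proof}

\subsection{The poset of places}\label{ss:places}

Fix $X=\spec(A)$. Let $\PP^1_+$ be the disjoint union of $\PP^1_{\mathbb{Z}}$ and a copy $\ast$ of $\spec(\mathbb{Z})$. We identify $u$ with $[u:1]$.

\begin{definition}[Places]
Let $x\colon A\to k$ be a map to a field. Consider a prime $\p\subset A$, a valuation ring $W$ with $A/\p\subset W\subset\kappa(\p)$, and an $A$-algebra map $w\colon W\to k$. Define $\varphi\colon A\times A\to\PP^1_+(k)$ as follows. If $a,b\in\p$, then $\varphi(a,b)=\ast$. Otherwise $\varphi(a,b)$ is the image under $w$ of $[a:b]\in\PP^1(\kappa(\p))=\PP^1(W)$.

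A function arising in this way is a \emph{place over $x$}. Its \emph{support} is $\p=\{a:\varphi(a,a)=\ast\}$. We write $\varphi\leq\psi$ if $\psi(a,b)\in\{\varphi(a,b),\ast\}$ for all $a,b$.
\end{definition}

A place above $\varphi$ is thus determined by its support. The order is a variant of horizontal specialization of valuations \cite{Hub}.

\begin{lemma}\label{places}
\begin{enumerate}
\item Being a place is a conjunction of Zariski closed conditions on $(x,\varphi)$, each of which involves finitely many of the $\varphi(a,b)$. The same holds for the relation $\varphi\leq\psi$.
\item There is a largest place over $x$.
\item Any two places above a given place are comparable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $\p=\{a:\varphi(a,a)=\ast\}$ and impose the following closed conditions.
\begin{itemize}
\item $\p$ is a prime ideal, and $\varphi(a,b)=\ast$ exactly when $a,b\in\p$.
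\item $\varphi(a,b)=\varphi(a',b')$ if neither is $\ast$ and $ab'-a'b\in\p$. Thus $\varphi$ becomes a function on $\PP^1(\kappa(\p))$.
\item $\varphi(a,1)=x(a)$, and $\varphi$ commutes with $u\mapsto 1/u$.
\item For $u,u'\in\kappa(\p)$, the point $(\varphi(u),\varphi(u'),\varphi(u+u'))$ lies in the closure in $(\PP^1)^3$ of the graph of addition, and similarly for multiplication.
\end{itemize}
Places satisfy these conditions. Conversely, the conditions imply that $W=\{u:\varphi(u)\neq\infty\}$ is a valuation ring of $\kappa(\p)$, that $\varphi|_W$ is an $A$-algebra map, and that $\varphi$ is the associated place. The assertion about $\leq$ is clear.

For (2), the largest place sends $(a,b)$ to $[x(a):x(b)]$, or to $\ast$ if $x(a)=x(b)=0$.

For (3), let $\psi,\psi'\geq\varphi$ have supports $\q,\q'$. Suppose that $a\in\q\setminus\q'$ and $b\in\q'\setminus\q$. Then $\psi(a,b)=0$ and $\psi'(a,b)=\infty$, although both equal $\varphi(a,b)$. So the supports are comparable, and hence so are the places.
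\end{proof}

For a qcqs $X$-scheme $Y$, let $\sP(Y)$ be the set of families of morphisms $\varphi(a,b)\colon Y_{\mathrm{red}}\to\PP^1_+$ which give a place at every point of $Y$. With the pointwise order, $\sP$ is a presheaf of posets. Let $\sP_\bullet$ be its nerve.

\begin{proposition}\label{nerve}
The map $|\sP_\bullet|\to X$ becomes an equivalence after $v$-sheafification.
\end{proposition}

Since we do not hypercomplete, this cannot be checked on stalks. We adapt instead the proof that sifted categories are weakly contractible \cite[\S5.5.8]{HTT}.

\begin{proof}
We work over $X$, and first establish two properties of $\sP$.

(a) \emph{If $Y=\spec(\prod W_i)$ for valuation rings $W_i$, then $\sP(Y)$ has a largest element.} Take the largest place at the generic point $\eta_i$ of each $\spec(W_i)$. Its values lie in $\PP^1_+(\Frac W_i)=\PP^1_+(W_i)$. After choosing unimodular representatives, they assemble into morphisms $Y\to\PP^1_+$. The $\eta_i$ are dense in $Y$, so Lemma~\ref{places}(1) shows that this family lies in $\sP(Y)$ and dominates every other element.

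(b) \emph{Two sections $\psi,\psi'$ with a common lower bound $\varphi$ have a pointwise maximum $\psi\vee\psi'$.} Its $(a,b)$-component is $\ast$ on the clopen locus where $\psi(a,b)$ or $\psi'(a,b)$ is $\ast$, and is $\varphi(a,b)$ elsewhere. This is the pointwise maximum by Lemma~\ref{places}(3).

Given $\varphi,\varphi'\in\sP(Y)$, let $U(\varphi,\varphi')$ be the presheaf of posets of their common upper bounds, defined on $Y$-schemes. By (a), it has a section $u$ over a $v$-cover of $Y$. Over that cover, the inequalities $\psi\leq\psi\vee u\geq u$ contract its nerve objectwise. Hence the realization of its nerve sheafifies to $Y$.

Let $K_{m,n}$ be the presheaf of triples of chains
\[ \varphi_0\leq\dots\leq\varphi_m,\qquad \varphi'_0\leq\dots\leq\varphi'_m,\qquad \psi_0\leq\dots\leq\psi_n,\qquad\text{with }\varphi_m,\varphi'_m\leq\psi_0. \]
The fibers of $K_{m,\bullet}\to\sP_m\times\sP_m$ are the nerves of the $U(\varphi_m,\varphi'_m)$. So if $M$ is the sheafification of $|\sP_\bullet|$, the bisimplicial realization $|K|$ sheafifies to $M\times M$.

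The projections $|K|\to|\sP_\bullet|$ given by $\varphi$ and by $\psi$ are naturally homotopic, through the linear homotopy in the simplex $(\varphi_0,\dots,\varphi_m,\psi_0,\dots,\psi_n)$. The same holds for $\varphi'$ and $\psi$. Therefore the two projections $M\times M\to M$ are homotopic, which means that $M$ is $(-1)$-truncated. By (a) it has sections locally, so it is final.
\end{proof}

\subsection{Generation of the $v$-topos}\label{ss:gen}

\begin{proposition}\label{resolve}
Suppose that all residue fields of $A$ are algebraically closed. Then the $v$-sheafification of each $\sP_n$ is the colimit of a simplicial comb.
\end{proposition}

\begin{proof}
Let $T$ be the set of pairs $t=(\p,W)$, where $\p\subset A$ is prime and $W$ is a valuation ring of $\kappa(\p)$ containing $A/\p$. Each such $W$ is aic. Define affine charts of $\PP^1_+$ by
\[ U_t(a,b)=\begin{cases}\ast & \text{if } a,b\in\p,\\ \PP^1\setminus\{\infty\} & \text{if } b\notin\p\text{ and } a/b\in W,\\ \PP^1\setminus\{0\} & \text{otherwise.}\end{cases} \]
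These charts determine $t$. Each axiom for $(\p,W)$ involves finitely many elements of $A$, so $T$ is closed in a product of three-element sets. Thus $T$ is profinite.

Let $\sQ(Y)$ consist of the pairs $(\varphi,t)$, where $\varphi\in\sP(Y)$, the map $t\colon|Y|\to T$ is continuous, and $\varphi(a,b)$ lies in $U_t(a,b)$ at every point, for all $a,b$. The charts are affine and locally constant in $t$. So Lemma~\ref{places}(1) gives $\sQ(Y)=\Hom_X(Y_{\mathrm{red}},Q)$ for a reduced affine scheme $Q$ over $T$. In particular, $\sQ$ and $Q$ have the same $v$-sheafification.

The fiber of $Q$ over $t=(\p,W)$ is $\spec(W)$. Indeed, its field-valued points are the places with support $\p$ which are finite on $W$, and these correspond to the maps from $W$ to fields. The fiber is reduced, so $u\mapsto\varphi(u)$ is a ring map from $W$ to its coordinate ring. This map is surjective since its image contains the coordinates of all charts. It is injective since $W\to\kappa(\p)$ factors through it.

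Next, $\sQ\to\sP$ is $v$-locally surjective. Let $Y=\spec(\prod W_i)$ for valuation rings $W_i$, and let $\varphi\in\sP(Y)$. Choose $t_i\in T$ from a triple defining $\varphi$ at the closed point of $\spec(W_i)$. Then $\varphi(a,b)$ maps that point, and hence all of $\spec(W_i)$, into $U_{t_i}(a,b)$. This gives maps $\spec(W_i)\to Q$, which assemble into a map $Y\to Q$ because $Q$ is affine. It lifts $\varphi$ by density.

It follows that $\sP_n$ is, after sheafification, the colimit over $m$ of
\[ Y_{n,m}=\sP_n\times_\sP\sQ\times_\sP\dots\times_\sP\sQ\qquad(m+1\text{ copies of }\sQ), \]
where $\sP_n\to\sP$ takes the smallest term of a chain. A section $(\varphi_0\leq\dots\leq\varphi_n,t_0,\dots,t_m)$ is determined by $(\varphi_0,t_0)$, by $t_1,\dots,t_m$, and by the supports of $\varphi_1,\dots,\varphi_n$. This embeds $Y_{n,m}$ into $\sQ\times T^m\times(X^{cons})^n$, where $X^{cons}$ is $|X|$ with the constructible topology.

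The existence of the chain with the prescribed supports is a closed condition, by Lemma~\ref{places}(1). Each chart condition for $t_1,\dots,t_m$ asks, on the pieces of a finite clopen decomposition, that some function be invertible. So $Y_{n,m}$ is represented on reduced schemes by a reduced affine scheme. Its fiber over a point of the profinite set $T^{m+1}\times(X^{cons})^n$ is the spectrum of a reduced quotient of a localization of some $W$. Such a scheme is a comb.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
By Zariski descent, affine schemes generate. Every ring has a faithfully flat integral extension in which all monic polynomials split \cite[Tag 0DCR]{Stacks}. The terms of its \v{C}ech nerve are integral over this extension, so their residue fields are algebraically closed. Propositions~\ref{nerve} and \ref{resolve} express each term as an iterated colimit of combs. The last assertion follows because a sheaf turns colimits in the $\infty$-topos into limits.
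\end{proof}

\section{Locally finitary $v$-sheaves}

Here we show that $v$-hyperdescent on combs is a consequence of commutation with filtered colimits. With Theorem~\ref{gen}, this classifies locally finitary $v$-sheaves.

Let $\Comb_R$ be the category of $R$-algebras which are combs. Call a functor on $\Comb_R$ \emph{continuous} if it preserves finite products and filtered colimits. Such a functor $G$ defines a sheaf on $\pi_0(\spec B)$ for each comb $B$, whose stalks are the values of $G$ on the components of $B$.

\subsection{Hypercovers by combs}

Let $\tau$ be the $v$-topology or the $\arc$-topology. A presheaf of spaces $E$ on the combs over a comb $X$ is \emph{$\tau$-locally contractible} if every map $\partial\Delta^n\to E(Y)$, $n\geq0$, extends to $\Delta^n$ over some $\tau$-cover of $Y$ by a comb. The following standard observation will be used twice.

\begin{lemma}\label{kill}
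Let $E$ be $\tau$-locally contractible. Then $\Tot E(X_\bullet)\neq\emptyset$ for some $\tau$-hypercover $X_\bullet\to X$ by combs. Moreover, each class $\gamma\in\pi_j(E(X),e)$, $j\geq0$, becomes trivial in $\Tot E(X_\bullet)$ for some such hypercover.
\end{lemma}

\begin{proof}
Suppose given $X_{<n}$ and a point of $\Tot_{n-1}E(X_\bullet)$. Every comb $Y$ over the matching object $M_n$ then carries a map $\partial\Delta^n\to E(Y)$. Choose a cover $X_n\to M_n$ by a comb over which this map extends to $\Delta^n$. The extension lifts our point to $\Tot_n$, and the first claim follows by induction. For the second, apply the first to the presheaf of paths from $\gamma$ to the base point in $\Omega^jE$, which is again locally contractible.
\end{proof}

\begin{proposition}\label{vhyper}
Let $G\colon\Comb_R\to\sS$ be continuous. Then $f\colon G(X)\to\Tot G(X_\bullet)$ is an equivalence for every $v$-hypercover of a comb by combs.
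\end{proposition}

The proof uses a familiar device from model theory: a system of equations which is finitely solvable has a solution in a reduced power.

\begin{proof}
The objectwise truncations of $G$ are continuous and have limit $G$. So assume that $G$ is $r$-truncated. Then $\Tot=\Tot_N$ for $N\geq r+1$; fix such an $N$.

For a directed poset $\Lambda$, let $\Phi_\Lambda(B)=\varinjlim_{\mu}\prod_{\lambda\geq\mu}B$, with its diagonal map from $B$. This makes sense for rings and for spaces. It preserves combs, and on spaces it commutes with finite limits and homotopy groups. Continuity of $G$ gives a natural map $G(\Phi_\Lambda B)\to\Phi_\Lambda G(B)$ under $G(B)$. The same holds for any finite composite $\Phi$ of such functors.

If $B$ is a comb and $B\to D$ is a $v$-cover, there is a $B$-algebra map $D\to\Phi_\Lambda B$ for some $\Lambda$. Indeed, write $D=\varinjlim_\Lambda D_\lambda$ with $D_\lambda$ finitely presented over $B$. Choose retractions $\rho_\lambda\colon D_\lambda\to B$ by Lemma~\ref{combs}(2), and send $d\in D_\mu$ to $(\rho_\lambda(d))_{\lambda\geq\mu}$.

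Put $Y_n=\spec\Phi(\mathcal{O}(X_n))$, with its natural map $u_n\colon Y_n\to X_n$. We claim that, for a suitable $\Phi$, there are maps $h_n\colon Y_n\to X_{n+1}$ for $-1\leq n\leq N$ with
\[ d_{n+1}h_n=u_n,\qquad d_ih_n=h_{n-1}d_i\quad(0\leq i\leq n). \]
Given $h_{<n}$, these formulas define a map $Y_n\to M_{n+1}$. The pullback of $X_{n+1}$ along it is an affine $v$-cover of $Y_n$. By the previous paragraph, $h_n$ exists once $\Phi$ is replaced by some $\Phi_\Lambda\Phi$. This proves the claim.

The $h_n$ extend $u$ to the cone on $Y_{\leq N}$ relative to $Y_{-1}$. Hence $|Y_{\leq N}|\to|X_{\leq N+1}|$ factors through $Y_{-1}$, as a map of presheaves of spaces over $X$. Applying $G$ and composing with $G(Y_n)\to\Phi G(X_n)$, we obtain a diagonal filler in the square
\[ \xymatrix{ G(X)\ar[r]\ar[d]_f & \Phi G(X)\ar[d]^{\Phi f}\\ \Tot G(X_\bullet)\ar[r]\ar@{-->}[ur] & \Phi\Tot G(X_\bullet).} \]
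So for each fiber $E$ of $f$, the diagonal $E\to\Phi E$ factors through a point. In particular $\Phi E\neq\emptyset$, so $E\neq\emptyset$. The diagonal is injective on $\pi_0$ and on all homotopy groups, so $E$ is contractible.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{classv}
Let $\sC$ be compactly generated. Every locally finitary $v$-sheaf $\Sch_R^{op}\to\sC$ is a hypersheaf. Restriction is an equivalence from these sheaves to continuous functors $\Comb_R\to\sC$.
\end{theorem}

\begin{proof}
The $\infty$-category $\sC$ consists of the left exact functors $(\sC^\omega)^{op}\to\sS$, with limits and filtered colimits computed pointwise. So we may take $\sC=\sS$.

Let $G$ be a presheaf on $\Sch_R$ which is continuous on combs, and let $G^\wedge$ be its $v$-hypersheafification. Fix a comb $X$. The fiber $E$ of $G\to G^\wedge$ over a point of $G^\wedge(X)$ is $v$-locally contractible. It satisfies descent for $v$-hypercovers by combs, by Proposition~\ref{vhyper}. Lemma~\ref{kill} then shows that $E(X)$ is contractible. Thus $G\to G^\wedge$ is an equivalence on combs.

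If $G$ is a $v$-sheaf, Theorem~\ref{gen} now gives $G\simeq G^\wedge$. For the second claim, restriction from hypersheaves to combs has a left adjoint, namely left Kan extension followed by hypersheafification. We have just shown that the unit is an equivalence on continuous functors. The counit is then an equivalence on locally finitary sheaves, by Theorem~\ref{gen}.
\end{proof}

\section{From excision to $\arc$-descent}

We construct the cut squares in \S\ref{ss:cut}, prove Theorem~\ref{cutcrit} in \S\ref{ss:crit}, and relate it to excision in \S\ref{ss:exc}. The decomposition of a valuation ring into intervals comes from \cite[\S4.1]{BM}. The new step is to pass to the limit over all decompositions.

\subsection{Cut squares}\label{ss:cut}

\begin{cons}[The cut square]\label{cut}
Let $V$ be an aic valuation ring and let $\alpha=\{\p_1\subsetneq\dots\subsetneq\p_r\}$ be a finite set of primes. Let $\p_0=0$, let $\p_{r+1}$ be the maximal ideal, and put
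\[ V_\alpha=\prod_{j=0}^r(V/\p_j)_{\p_{j+1}}. \]
If $\alpha\subset\beta$, there is a canonical $V$-algebra map $V_\alpha\to V_\beta$. Under it, the $j$th factor of $V_\beta$ lies over the $l$th factor of $V_\alpha$, where $l$ counts the elements of $\alpha$ among the first $j$ elements of $\beta$.

Now let $A=\prod_{i\in I}V_i$ be a product of aic valuation rings over $R$, and let $X=\spec(A)$. A \emph{subdivision} is a family $\alpha=(\alpha_i)$ of finite sets $\alpha_i\subset\spec(V_i)$ of bounded cardinality. Subdivisions form a directed set. Put
\[ X'_\alpha=\spec\prod_i(V_i)_{\alpha_i},\qquad X''_\alpha=X'_\alpha\times_XX'_\alpha, \]
and let $X^s_\alpha$ be the quotient of $X''_\alpha$ by the exchange of factors. Let $X'$, $X''$, $X^s$ be the limits over $\alpha$. The \emph{cut square} of $X$ is
\begin{equation}\label{cutsq}
\begin{aligned}\xymatrix{ X''\ar[r]^{\mathrm{pr}_1}\ar[d] & X'\ar[d]\\ X^s\ar[r] & X.}\end{aligned}
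\end{equation}
\end{cons}

The finite stages are explicit. After splitting $I$ into finitely many parts, assume that each $\alpha_i=\{\p_{i,1}\subsetneq\dots\subsetneq\p_{i,r}\}$ has $r$ elements. Put $\mathfrak{P}_j=\prod_i\p_{i,j}$ and $\Sigma_j=\prod_i(V_i\setminus\p_{i,j})$, and set
\[ Z_j=\spec (A/\mathfrak{P}_j)[\Sigma_{j+1}^{-1}],\qquad N_j=\spec (A/\mathfrak{P}_j)[\Sigma_j^{-1}]. \]
Then $Z_j\times_XZ_j=Z_j$ and $Z_{j-1}\times_XZ_j=N_j$, while $Z_j\times_XZ_l=\emptyset$ for $|j-l|\geq2$. With $N=\bigsqcup_{j=1}^rN_j$, we get
\begin{equation}\label{stages}
X'_\alpha=\bigsqcup_{j=0}^rZ_j,\qquad X''_\alpha=X'_\alpha\sqcup N\sqcup N,\qquad X^s_\alpha=X'_\alpha\sqcup N.
\end{equation}
By Lemma~\ref{combs}(3), the base changes of these schemes to a comb over $X$ are combs. By Lemma~\ref{combs}(1), the same holds for their limits.

\begin{lemma}\label{cutprops}
Let $Z$ be one of $X'$, $X''$, $X^s$.
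\begin{enumerate}
\item If $\spec(W)$ is a component of $Z$, then $A\to W$ factors through a product of valuation rings of rank $\leq1$. If $I$ has one element, then $W$ has rank $\leq1$.
\item Every $\arc$-cover of $X$ becomes a $v$-cover after base change to $Z$.
\item The map $X'\to X$ is an $\arc$-cover.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $W$ is not a field. It is a localization of a quotient of $A$, so some $f=(f_i)\in A$ maps to a nonzero nonunit of $W$. Since $\spec(W)$ is connected, we may discard the indices $i$ for which $f_i$ is zero or a unit. Take
\[ \alpha_i=\Bigl\{\,\bigcap_nf_i^nV_i,\ \sqrt{f_iV_i}\,\Bigr\}. \]
These two primes are adjacent \cite[Remark 2.2]{BM}, so $Z_1$ is the spectrum of a product of rank $1$ valuation rings. The function $f$ is invertible on $Z_0$ and $N_1$, and zero on $Z_2$ and $N_2$. Hence $\spec(W)$ lies over $Z_1$. If $I$ has one element, then $W$ is a localization of a quotient of the rank $1$ valuation ring $\mathcal{O}(Z_1)$.

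For (2), we may assume that the cover $Y\to X$ is affine. Being a $v$-cover can be tested over each component of $Z$. By (1), it suffices to treat the base change to a product $\prod U_l$ of valuation rings of rank $\leq1$. Each $U_l$ has an extension $U'_l$ over which $Y$ has a point, so $Y$ has a point over $\prod U'_l$. Finally, $\prod U_l\to\prod U'_l$ is a $v$-cover, because an ultraproduct of extensions of valuation rings is an extension.

For (3), each $X'_\alpha\to X$ is an $\arc$-cover, by repeated use of \cite[Corollary 2.9]{BM} on the components of $X$. Cofiltered limits of $\arc$-covers along affine maps are $\arc$-covers \cite[Corollary 2.20]{BM}.
\end{proof}

\subsection{The criterion for arbitrary $v$-sheaves}\label{ss:crit}

\begin{proof}[Proof of Theorem~\ref{cutcrit}]
Suppose that $\sF$ satisfies the condition on cut squares, and let $X$ be as in Construction~\ref{cut}. Consider the map
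\begin{equation}\label{MV}
\sF(Y)\to\sF(Y\times_XX')\times_{\sF(Y\times_XX'')}\sF(Y\times_XX^s).
\end{equation}
Both sides are $v$-sheaves in the $X$-scheme $Y$. By Theorem~\ref{gen}, the map is an equivalence for all $Y$. Now let $Z\to X$ be an $\arc$-cover. Each of the three functors on the right of \eqref{MV} satisfies descent for every base change of $Z\to X$, by Lemma~\ref{cutprops}(2). Hence so does $\sF$; that is, $Z\to X$ is of universal $\sF$-descent.

For an arbitrary $\arc$-cover $Z\to S$, choose a $v$-cover $X\to S$ with $X$ as above. Then $Z\times_SX\to X\to S$ is a composite of maps of universal $\sF$-descent, and it factors through $Z$. By \cite[Lemma 3.4]{BM}, $Z\to S$ is of universal $\sF$-descent.

For the converse, we show that \eqref{cutsq} is a pushout of $\arc$-sheaves of spaces; its base changes are then pushouts too. Let $\Pi$ be the pushout of $X^s\leftarrow X''\to X'$ in $v$-sheaves of spaces. By Lemma~\ref{cutprops}(3), it suffices to show that $\Pi\to X$ is a monomorphism. The sheaf $\Pi$ is $1$-truncated, being the sheafification of a presheaf of graphs. We may therefore check this at points of the $v$-topos, which is coherent and has enough points by Deligne's theorem.

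We use three facts.
\begin{itemize}
\item $X'\times_XX'\times_XX'$ is the union of its three partial diagonals.
\item $X''\times_{X^s}X''$ is the union of the diagonal and the graph of the exchange.
\item $X''\to X^s$ has a section, given by putting the two indices in increasing order.
\end{itemize}
They hold at each finite stage by \eqref{stages}, compatibly in $\alpha$, so they hold in the limit. Finite closed covers are $v$-covers. Hence, on stalks and over an element of the stalk of $X$, the diagram becomes $\mathrm{Sym}^2(L)\leftarrow L\times L\to L$ for a set $L$ with at most two elements. Its homotopy pushout is empty or a tree, as required.
\end{proof}

\subsection{Excision and cut squares}\label{ss:exc}

\begin{proposition}\label{exc}
Let $\sC$ have small limits and left exact filtered colimits, and let $\sF\colon\Sch_R^{op}\to\sC$ be a locally finitary $v$-sheaf. Then $\sF$ is an $\arc$-sheaf in each of the following cases:
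\begin{enumerate}
\item $\sF$ satisfies excision.
\item $\sC$ is compactly generated and $\sF$ satisfies aic-$v$-excision.
\end{enumerate}
\end{proposition}

\begin{proof}
We must show that \eqref{MV} is an equivalence when $Y$ is a comb. It is the filtered colimit of the analogous maps for the subdivisions $\alpha$, since all the schemes involved are combs. By \eqref{stages}, the map for $\alpha$ compares $\sF(Y)$ with the limit of the zigzag
\[ \sF(Y\times_XZ_0)\to\sF(Y\times_XN_1)\leftarrow\sF(Y\times_XZ_1)\to\dots\leftarrow\sF(Y\times_XZ_r). \]
Cutting at $\mathfrak{P}_1,\dots,\mathfrak{P}_r$ in turn, we reduce to a single cut. Thus, for $\mathfrak{P}=\prod\p_i$, $\Sigma=\prod(V_i\setminus\p_i)$ and a comb $B$ over $A$, we need $\sF$ to send
\begin{equation}\label{single}
\begin{aligned}\xymatrix{ B\ar[r]\ar[d] & B/\mathfrak{P}B\ar[d]\\ B[\Sigma^{-1}]\ar[r] & (B/\mathfrak{P}B)[\Sigma^{-1}]}\end{aligned}
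\end{equation}
to a cartesian square.

Let $W$ be a component of $B$ and put $\q=\mathfrak{P}W$. We have $s\mathfrak{P}=\mathfrak{P}$ for all $s\in\Sigma$. So $s\q=\q$, and $s\neq0$ in $W$ unless $\q=0$. Thus $\q\to\q[\Sigma^{-1}]$ is bijective. It follows that $\mathfrak{P}B\to\mathfrak{P}B[\Sigma^{-1}]$ is bijective, which settles case (1).

In case (2), we may pass to stalks on $\pi_0(\spec B)$ and take $B=W$. If $\q=W$, the vertical maps in \eqref{single} are isomorphisms. If $W[\Sigma^{-1}]=0$, the horizontal maps are. Otherwise $\q$ is prime, and $W[\Sigma^{-1}]=W_{\mathfrak{r}}$ for a prime $\mathfrak{r}\supset\q$. As in \cite[Lemma 4.4]{BM}, we conclude by the pasting law, from aic-$v$-excision for $(W,\q)$ and $(W_{\mathfrak{r}},\q)$.
\end{proof}

\section{From $\arc$-descent to hyperdescent}

The proof of Proposition~\ref{vhyper} does not apply to $\arc$-hypercovers, since a finitely presented $\arc$-cover of a comb need not split. We instead bound the speed of convergence of the totalization tower, in a way that can be checked on stalks. The use of nilpotent towers to prove hyperdescent is due to Clausen and Mathew \cite{CM}.

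\subsection{Uniformly exact diagrams}

Let $M^{-1}\to M^\bullet$ be a coaugmented semicosimplicial pointed space. Put $D_n=\fib(M^{-1}\to\Tot_nM^\bullet)$, with $D_{-1}=M^{-1}$. We say that $M$ is \emph{$c$-exact} if $\pi_jD_{n+c}\to\pi_jD_n$ is zero for all $n\geq-1$ and $j\geq2$.

\begin{lemma}\label{exact}
\begin{enumerate}
\item If the complex $0\to\pi_jM^{-1}\to\pi_jM^0\to\cdots$ is exact for all $j\geq2$, then $M$ is $1$-exact.
\item Let $M'\to M\to M''$ be a fiber sequence, with $M'$ $c'$-exact and $M''$ $c''$-exact. Then $M$ is $(c'+c'')$-exact.
\item A fiber product of $c$-exact diagrams is $2c$-exact.
\item If $M$ is $c$-exact, then $\pi_j\fib(M^{-1}\to\Tot M^\bullet)=0$ for $j\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the fiber sequences $D_n\to D_{n-1}\to\Omega^nM^n$. We show by induction on $n$ that $\pi_jD_{n-1}\to\pi_{j+n}M^n$ is injective for $j\geq2$, with image the coboundaries. This is clear for $n=0$. Granting it for $n$, the long exact sequence shows that $\pi_jD_n\to\pi_jD_{n-1}$ is zero, and that $\pi_jD_n$ is $\pi_{j+n+1}M^n$ modulo coboundaries. The map from this quotient to $\pi_{j+n+1}M^{n+1}$ is the differential, up to sign. Exactness then gives the claim for $n+1$.

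Part (2) follows from the exact sequences $\pi_jD'_n\to\pi_jD_n\to\pi_jD''_n$. For (3), apply (2) to $\Omega M_0\to M_1\times_{M_0}M_2\to M_1\times M_2$. Part (4) follows from the Milnor sequence for $\varprojlim D_n$.
\end{proof}

\begin{proposition}\label{four}
Let $\sF$ be a locally finitary $\arc$-sheaf of spaces. Let $X_\bullet\to X$ be an $\arc$-hypercover of a comb by combs. Then $\sF(X)\to\sF(X_\bullet)$ is $4$-exact at every base point $e\in\sF(X)$.
\end{proposition}

\begin{proof}
\emph{Step 1: if $X=\spec(V)$ with $V$ of rank $\leq1$, the diagram is $2$-exact.} Let $\m\subset V$ be the maximal ideal. For $B\in\Comb_V$, put
\[ \sF_s(B)=\sF(B/\m B),\qquad\sF_\eta(B)=\fib_e(\sF(B)\to\sF_s(B)). \]
These functors are continuous, because $B/\m B$ is a comb. They are restrictions of $\arc$-sheaves, so they satisfy aic-$v$-excision \cite[Theorem 1.12]{BM}. Let $G$ be either of them, and let $H=\pi_jG$ with $j\geq2$.

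We claim that $H(W_\p)\to H(\kappa(\p))$ is surjective for each aic valuation ring $W$ over $V$ and each prime $\p\subset W$. Note that if an aic valuation ring contains a field $k$, then its residue map has a $k$-algebra section. To construct one, lift a transcendence basis of the residue field and take the algebraic closure of the resulting subfield.

If $\m W\not\subset\p$, then $W_\p$ contains $\Frac(V)$, and such a section proves the claim. If $\m W\subset\p$, then $\sF_\eta(\kappa(\p))$ is contractible, so the claim is trivial for $\sF_\eta$. For $\sF_s$, use a section of $W_\p/\m W_\p\to\kappa(\p)$ over $V/\m$.

The Mayer--Vietoris sequence of $G$ thus breaks into short exact sequences
\[ 0\to H(W)\to H(W_\p)\oplus H(W/\p)\to H(\kappa(\p))\to0. \]
So $H$, viewed as a continuous functor to $\D(\mathbb{Z})^{\geq0}$, satisfies aic-$v$-excision. By Theorem~\ref{classv} and Proposition~\ref{exc}, it extends to an $\arc$-sheaf with values in $\D(\mathbb{Z})^{\geq0}$. This is a hypersheaf, since truncated sheaves are hypercomplete. Hence $H(X_\bullet)$ is a resolution of $H(V)$. By Lemma~\ref{exact}, the diagrams for $\sF_s$ and $\sF_\eta$ are $1$-exact, and the diagram for $\sF$ is $2$-exact.

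\emph{Step 2: $c$-exactness can be checked on the components of $X$.} Base change to clopen subsets makes each $\pi_jD_n$ a sheaf of abelian groups on $\pi_0(X)$. Since $\sF$ is locally finitary and $D_n$ is a finite limit, its stalks are the corresponding groups for the components. A map of sheaves which vanishes on stalks is zero.

\emph{Step 3: the general case.} By Step 2, assume that $X$ is the spectrum of an aic valuation ring, and form its cut square. By Theorem~\ref{cutcrit}, the diagram for $X_\bullet$ is the fiber product of the diagrams for its base changes to $X'$, $X''$ and $X^s$. These base changes are $\arc$-hypercovers by combs. The components of $X'$, $X''$ and $X^s$ have rank $\leq1$, by Lemma~\ref{cutprops}(1). So all three diagrams are $2$-exact by Steps 1 and 2, and Lemma~\ref{exact}(3) applies.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
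The $v$-hypersheaf property is part of Theorem~\ref{classv}. Clearly (1) implies (2). Every $\arc$-sheaf with values in an $\infty$-category with small limits satisfies excision \cite[Theorem 1.12]{BM}, and (4) is a special case of (3) \cite[Proposition 2.8]{BM}. Proposition~\ref{exc} gives (3)$\Rightarrow$(2) and (4)$\Rightarrow$(2), each in the stated generality.

It remains to prove (2)$\Rightarrow$(1). Mapping in from compact objects, we may take $\sC=\sS$. Let $\sF\to\sG$ be the hypercompletion in the $\arc$-topology. Fix a scheme $Y$ and a point of $\sG(Y)$, and let $E$ be the fiber over that point. It is an $\infty$-connective $\arc$-sheaf on $Y$-schemes, and we must show that it is final.

Let $X$ be a comb over $Y$, let $e\in E(X)$, and let $X_\bullet\to X$ be an $\arc$-hypercover by combs. Since $\sG(X)\simeq\Tot\sG(X_\bullet)$, the maps
\[ E(X)\to\Tot E(X_\bullet)\qquad\text{and}\qquad\sF(X)\to\Tot\sF(X_\bullet) \]
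have the same fiber at $e$. By Proposition~\ref{four} and Lemma~\ref{exact}(4), the first map is therefore injective on $\pi_j(-,e)$ for $j\geq2$. But every class dies on some such hypercover, by Lemma~\ref{kill}. Hence $E(X)$ is $1$-truncated.

Limits of $1$-truncated spaces are $1$-truncated, so Theorem~\ref{gen} shows that $E$ is a $1$-truncated sheaf. As it is also $\infty$-connective, it is final.
\end{proof}

\section{Consequences and examples}

We give two ways of recognizing unbounded $\arc$-sheaves, and then show that the hypotheses of Theorem~\ref{main} are needed.

\subsection{Recognizing $\arc$-sheaves}

Theorems~\ref{main} and \ref{classv} combine as follows.

\begin{corollary}[Classification of locally finitary $\arc$-sheaves]\label{classarc}
Let $\sC$ be compactly generated. Restriction identifies locally finitary $\arc$-sheaves $\Sch_R^{op}\to\sC$ with continuous functors $\Comb_R\to\sC$ satisfying aic-$v$-excision. All these sheaves are hypersheaves. \qed
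\end{corollary}

\begin{example}[$K$-theory]
Nonconnective $K$-theory is continuous. Tamme \cite{Tam} shows that it sends a homotopy cartesian square of rings to a cartesian square if one of the maps $A\to A'$ out of the initial vertex satisfies $A'\otimes^L_AA'\simeq A'$. Applied to $V\to V_\p$, this gives aic-$v$-excision. So $K$-theory on combs extends uniquely to a $v$-sheaf of spectra, and this extension is an $\arc$-hypersheaf.
\end{example}

Call a finitary functor an \emph{$h$-sheaf} if its restriction to finitely presented $R$-schemes is a $v$-sheaf. In the cotruncated setting, every $h$-sheaf is a $v$-sheaf \cite[Proposition 3.8]{BM}. For spectra, the missing condition is a uniform convergence of the Postnikov tower, similar to the vanishing lines of \cite{CM}. For an $h$-sheaf of spectra $\sF$, let $\sF_{\leq n}$ be its $n$-truncation as a sheaf on finitely presented schemes, extended to a finitary functor. Put $\sF_{>n}=\fib(\sF\to\sF_{\leq n})$.

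\begin{corollary}[Finitary $\arc$-sheaves of spectra]\label{vanishing}
A finitary functor $\sF$ from $\Sch_R^{op}$ to spectra is an $\arc$-sheaf if and only if the following hold:
\begin{enumerate}
\item $\sF$ is an $h$-sheaf and satisfies aic-$v$-excision.
\item For all $j$ and $n$ there is $n'\geq n$ such that $\pi_j\sF_{>n'}(A)\to\pi_j\sF_{>n}(A)$ vanishes for every finitely presented $R$-algebra $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that an $h$-sheaf $\sF$ is a $v$-sheaf exactly when (2) holds. Each $\sF_{\leq n}$ is a $v$-sheaf by \cite[Proposition 3.8]{BM}. Condition (2) passes to filtered colimits, so it gives $\sF\simeq\varprojlim\sF_{\leq n}$ on all affine schemes. Both sides satisfy Zariski Mayer--Vietoris, so they agree everywhere, and $\sF$ is a $v$-sheaf.

Conversely, let $\sF$ be a $v$-sheaf. Aic valuation rings define points of the $h$-topos, by Lemma~\ref{combs}(2). So $\sF_{>n}$ has $n$-connected values on them, and hence on all combs. Theorem~\ref{gen} gives $\varprojlim_n\sF_{>n}=0$.

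Let $(A_i)$ be a family containing each finitely presented $R$-algebra, up to isomorphism, countably infinitely often. By finitariness,
\[ \bigoplus_i\sF_{>n}(A_i)\simeq\fib\Bigl(\sF_{>n}\bigl(\textstyle\prod A_i\bigr)\to\sF_{>n}\bigl(\prod A_i\big/\bigoplus A_i\bigr)\Bigr). \]
So the limit of the left side over $n$ is zero. Thus $\varprojlim$ and $\varprojlim^1$ vanish on the countable direct sum of copies of the tower $L_n=\bigoplus_A\pi_j\sF_{>n}(A)$. By Emmanouil's theorem \cite{Emm}, vanishing of $\varprojlim^1$ on this direct sum means that $(L_n)$ is Mittag-Leffler. A Mittag-Leffler tower with zero limit is pro-zero, which is (2).
\end{proof}

\subsection{Necessity of the hypotheses}\label{ss:examples}

\begin{example}[Local finitariness is needed]
Let $R=V$ be an aic valuation ring of infinite rank. Put $\sF(Y)=\ast$ if every map from the spectrum of a valuation ring to $Y$ has finite image in $\spec(V)$, and put $\sF(Y)=\emptyset$ otherwise. This is a $v$-sheaf of sets.

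It satisfies excision. To see this, let $(A,I)\to(B,J)$ be an excision datum with $\sF(B)=\sF(A/I)=\ast$, and let $A\to W$ be a map to a valuation ring. We may assume that $IW\neq0$, so that $B$ maps to $\Frac(W)$. Its image generates a localization $W_\q$ over $W$, and $IW_\q=IW$. So either $W_\q=W$ or $IW\subset\q$. In the first case $W$ is a $B$-algebra. In the second, $\spec(W)$ is the union of $\spec(W_\q)$, which lies over $B$, and $\spec(W/\q)$, which lies over $A/I$. Hence $\sF(A)=\ast$.

However, $\sF(V)=\emptyset$, while $\sF(X')=\ast$ for the $\arc$-cover $X'\to\spec(V)$ of Lemma~\ref{cutprops}. So $\sF$ is not an $\arc$-sheaf.
\end{example}

\begin{example}[$h$-descent is not enough]\label{ex:h}
Let $R=\mathbb{C}$, and consider
\[ \sF=\bigoplus_{n\geq0}R\Gamma_{\text{\'et}}(-,\mathbb{F}_2)[n]\longrightarrow\sG=\prod_{n\geq0}R\Gamma_{\text{\'et}}(-,\mathbb{F}_2)[n]. \]
\'Etale cohomology is a finitary $\arc$-sheaf \cite[Theorem 5.4]{BM}. So $\sF$ is finitary and satisfies excision, and $\sG$ is an $\arc$-sheaf. The map is an equivalence on combs and on schemes of finite type, as these have finite cohomological dimension. Thus $\sF$ is an $h$-sheaf and $\sG$ is locally finitary.

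The map is not an equivalence on $\spec\mathbb{C}[t_1^{\pm1},t_2^{\pm1},\dots]$, which has cohomology in every nonnegative degree. Hence $\sG$ is not finitary, and by Theorem~\ref{gen}, $\sF$ is not a $v$-sheaf.
\end{example}

\begin{example}[Aic-$v$-excision is not enough for general coefficients]
Let $\sC$ be a nontrivial complete atomless Boolean algebra, viewed as the poset of clopen subsets of its Stone space $S$. It has all limits and left exact filtered colimits. Let $V$ be a valuation ring of rank $2$, and let $R$ be the ring of locally constant functions $S\to V$.

For $Y\in\Sch_R$, let $Z(Y)$ be the set of $s\in S$ for which $Y_s\to\spec(V)$ is a $v$-cover. It is clopen if $Y$ is finitely presented. Taking ultraproducts of lifts shows that $Z(\varprojlim Y_i)=\bigcap Z(Y_i)$ for cofiltered limits along affine maps. Also, $Z$ is unchanged by $v$-covers and turns finite disjoint unions into unions.

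Let $\sF(Y)\in\sC$ be the supremum of the clopen sets disjoint from $Z(Y)$. By the above, $\sF$ is a finitary $v$-sheaf. On a valuation ring, $Z$ has at most one point, so $\sF$ takes the value $1$. Hence $\sF$ satisfies aic-$v$-excision. But if $\p\subset V$ is the prime of height one, then $\sF(R\otimes_VV_\p)=\sF(R/\p R)=1$, whereas $\sF(R)=0$. So excision fails.
\end{example}

\begin{thebibliography}{EHIK21}

\bibitem[BM21]{BM} B.~Bhatt and A.~Mathew, \emph{The arc-topology}, Duke Math. J. \textbf{170} (2021), 1899--1988.

\bibitem[CM21]{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem[EHIK21]{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa, and S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. \textbf{379} (2021), 1011--1045.

\bibitem[Emm96]{Emm} I.~Emmanouil, \emph{Mittag-Leffler condition and the vanishing of $\varprojlim^1$}, Topology \textbf{35} (1996), 267--271.

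\bibitem[GIZ23]{GIZ} I.~Gleason, A.~B. Ivanov, and F.~Zillinger, \emph{Meromorphic vector bundles on the Fargues--Fontaine curve}, arXiv:2307.00887.

\bibitem[HK18]{HK} A.~Huber and S.~Kelly, \emph{Differential forms in positive characteristic II: cdh-descent via functorial Riemann--Zariski spaces}, Algebra Number Theory \textbf{12} (2018), 649--692.

\bibitem[Hub93]{Hub} R.~Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.

\bibitem[Kha26]{Khan} A.~A. Khan, \emph{Descendability and descent in topological weaves}, arXiv:2607.07137.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Lur18]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Ryd10]{Rydh} D.~Rydh, \emph{Submersions and effective descent of \'etale morphisms}, Bull. Soc. Math. France \textbf{138} (2010), 181--230.

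\bibitem[Sch24]{Sch} P.~Scholze, \emph{Berkovich motives}, arXiv:2412.03382.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tam18]{Tam} G.~Tamme, \emph{Excision in algebraic $K$-theory revisited}, Compos. Math. \textbf{154} (2018), 1801--1814.

\end{thebibliography}

\end{document}
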